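\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\D}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eqd}{\overset{d}{=}}

\begin{document}

\title{The free multiplicative law of large numbers\\ from an identity in distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The law of large numbers for the free multiplicative convolution is due to G.~H.~Tucci for compactly supported measures and to U.~Haagerup and S.~M\"oller for arbitrary probability measures on $[0,\infty)$. We give a short proof of the general theorem. If $X_n$ has law $\mu^{\boxtimes n}$ and $U$ is an independent uniform variable on $(0,1)$, then $X_n$ and $S_\mu(U-1)^{-n}$ have the same law once both are multiplied by $U/(1-U)$. This factor does not depend on $n$, so its $n$-th root tends to $1$, and the limit law follows. Unbounded support and an atom at zero need no separate treatment. The same identity gives the known formulas for the mean and variance of $\ln x$ and a rate of convergence.
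\end{abstract}

\section{Introduction}

For independent, identically distributed positive random variables with integrable logarithm, the geometric means converge to a constant: one takes logarithms and applies the additive law of large numbers. Free probability has its own convolutions $\boxplus$ and $\boxtimes$, introduced by D.~Voiculescu \cite{V86,V87} and defined without restrictions on the support by H.~Bercovici and D.~Voiculescu \cite{BV}. For $\boxplus$, J.~M.~Lindsay and V.~Pata showed that the law of large numbers keeps its classical form.

\begin{theorem}[{\cite[Corollary 5.2]{LP}}]
If a probability measure $\mu$ on $\mathbb{R}$ has finite mean $\alpha$, then the image of $\mu^{\boxplus n}$ under $x\mapsto x/n$ tends weakly to the Dirac measure $\delta_\alpha$.
\end{theorem}

The logarithm does not turn $\boxtimes$ into $\boxplus$, and the free geometric means have a limit which is in general not a constant. It was found by G.~H.~Tucci \cite[Theorem 3.2]{T} for compactly supported measures, by operator algebraic methods. U.~Haagerup and S.~M\"oller then obtained the following general statement, of which we give a new proof. We use the conventions $1/0=\infty$ and $1/\infty=0$.

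\begin{theorem}[{\cite[Theorem 2]{HM}}]\label{main}
For a probability measure $\mu$ on $[0,\infty)$, let $\nu_n$ be the image of $\mu^{\boxtimes n}$ under $x\mapsto x^{1/n}$, and put
\[
\delta=\mu(\{0\}),\qquad a=\Big(\int_{[0,\infty)} x^{-1}\D\mu(x)\Big)^{-1},\qquad b=\int_{[0,\infty)} x\D\mu(x).
\]
Then the sequence $(\nu_n)$ has a weak limit $\nu$, which is a probability measure on $[0,\infty)$. For a Dirac measure $\mu$ the limit is $\mu$. For every other $\mu$ we have $0\le a<b\le\infty$, the support of $\nu$ is the closure of $(a,b)$, and $\nu$ is the only probability measure on $[0,\infty)$ such that
\begin{equation}\label{char}
\nu(\{0\})=\delta\qquad\text{and}\qquad
\nu\Big(\Big[0,\frac{1}{S_\mu(t-1)}\Big]\Big)=t\quad\text{for }\delta<t<1.
\end{equation}
\end{theorem}

The proof in \cite{HM} is the simplest earlier one that we know. It starts from an integral equation for $\nu_n$ \cite[Lemma 5]{HM}. Two chains of inequalities, both relying on the strict monotonicity of $S_\mu$, then bound the distribution function of $\nu_n$ from below and above on $(a,b)$. A further lemma treats the points outside $(a,b)$, and finally these steps are adapted to the case $\delta>0$.

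We read the same integral equation as an equality in distribution of two ordinary random variables,
\begin{equation}\label{key}
W^{1/n}X_n^{1/n}\eqd W^{1/n}\,\frac{1}{S_\mu(U-1)},\qquad W=\frac{U}{1-U}.
\end{equation}
Here $X_n$ has law $\mu^{\boxtimes n}$, the variable $U$ is uniform on $(0,1)$ and independent of $X_n$, and the right side is $0$ when $U\le\delta$. Since $W^{1/n}\to1$, the convergence follows at once, with no estimates, no monotonicity of $S_\mu$ and no separate case for $\delta>0$. Monotonicity is needed only to describe the limit, and it reduces to the positivity of a variance. The sole input from free probability is the multiplicativity of the $S$-transform.

Among later work, O.~Arizmendi and T.~Hasebe \cite[Section 3.2]{AH18} noted that the proof in \cite{HM} applies in continuous time. In \cite{AH16} they related $\boxtimes$ to classical multiplication by Boolean stable variables, an idea of the same kind as \eqref{key}. K.~Fujie and Y.~Ueda \cite{FU} proved an analogue of Theorem~\ref{main} for polynomials, and with O.~Arizmendi and D.~Perales \cite{AFPU} they showed that its limit approximates $\nu$ in large degree. B.~C.~Hall and D.~Perales \cite{HP} recently gave a generalization of Theorem~\ref{main} in their study of repeated differentiation; we do not use it and have not compared its proof with ours. We are not aware of an earlier derivation of the theorem from \eqref{key}.

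Section~\ref{prelim} contains what we need about the $S$-transform, and Section~\ref{proofsec} proves Theorem~\ref{main}. The remaining two sections are not part of the proof. Section~\ref{further} draws other consequences from \eqref{key}, including a rate of convergence, and Section~\ref{examples} shows by an example that the order of this rate is optimal.

\section{Preliminaries}\label{prelim}

In this section $\mu\ne\delta_0$ is a probability measure on $[0,\infty)$, the numbers $\delta,a,b$ are those of Theorem~\ref{main}, and $X$ is a random variable with law $\mu$. Put
\[
F_\mu(y)=\E\Big(\frac{y}{y+X}\Big),\qquad y>0.
\]
The integrand equals $1$ if $X=0$ and increases strictly from $0$ to $1$ if $X>0$. By bounded convergence, $F_\mu$ is therefore an increasing homeomorphism of $(0,\infty)$ onto $(\delta,1)$.

\begin{definition}[{\cite[Section 6]{BV}}]
Let $\chi_\mu\colon(\delta-1,0)\to(-\infty,0)$ be the inverse of the function $\psi_\mu(u)=\E\big(\frac{uX}{1-uX}\big)=F_\mu(-1/u)-1$, $u<0$. The \emph{$S$-transform} of $\mu$ is $S_\mu(z)=\frac{z+1}{z}\chi_\mu(z)$, $\delta-1<z<0$.
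\end{definition}

As in \cite{AFPU}, we work with its shifted reciprocal, extended by zero:
\[
T_\mu(t)=0\quad\text{for }0<t\le\delta,\qquad
T_\mu(t)=\frac1{S_\mu(t-1)}\quad\text{for }\delta<t<1.
\]
Since $\chi_\mu(t-1)=-1/F_\mu^{-1}(t)$, the definition says that
\begin{equation}\label{quantile}
\frac{t}{1-t}\,T_\mu(t)=F_\mu^{-1}(t),\qquad \delta<t<1.
\end{equation}

We quote the standard analytic description of $\boxtimes$.

\begin{lemma}[{\cite[Corollary 6.6]{BV}; see \cite{B} for the atom}]\label{product}
Let $\mu,\sigma\ne\delta_0$ be probability measures on $[0,\infty)$ and let $d=\max(\mu(\{0\}),\sigma(\{0\}))$. Then $(\mu\boxtimes\sigma)(\{0\})=d$, and $S_{\mu\boxtimes\sigma}=S_\mu S_\sigma$ on $(d-1,0)$. In other words, $T_{\mu\boxtimes\sigma}=T_\mu T_\sigma$ on $(0,1)$.
\end{lemma}

\begin{remark}
The value $d'=(\mu\boxtimes\sigma)(\{0\})$ is already forced by the product formula on the common domain of the three $S$-transforms. By \eqref{quantile}, the functions $T_\mu T_\sigma$ and $T_{\mu\boxtimes\sigma}$ are continuous on $(0,1)$, with zero sets $(0,d]$ and $(0,d']$. They agree to the right of $\max(d,d')$. If $d\neq d'$, exactly one of them would vanish at that point, contradicting continuity.
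\end{remark}

The next lemma serves only to describe the limit. Its statement is that of \cite[Lemmas 2 and 4]{HM}. The endpoints are found as in that paper, which follows \cite[Theorem 4.4]{HL}. For the monotonicity we use the familiar computation of the derivative of a reciprocal Cauchy transform.

\begin{lemma}\label{range}
If $\mu$ is not a Dirac measure, then $T_\mu$ is an increasing homeomorphism of $(\delta,1)$ onto $(a,b)$.
\end{lemma}

\begin{proof}
It suffices to show that $h=T_\mu\circ F_\mu$ is an increasing homeomorphism of $(0,\infty)$ onto $(a,b)$. Put $R_y=1/(y+X)$, so that $0<R_y\le1/y$ and $F_\mu(y)=y\,\E(R_y)$. By \eqref{quantile},
\[
h(y)=\frac{y(1-F_\mu(y))}{F_\mu(y)}=\frac{1}{\E(R_y)}-y,
\qquad\text{so}\qquad
h'(y)=\frac{\E(R_y^2)-\E(R_y)^2}{\E(R_y)^2}>0,
\]
because $R_y$ is not almost surely constant. The endpoints follow by monotone convergence. As $y\to0$ we have $\E(R_y)\to\E(1/X)$, so $h(y)\to a$. As $y\to\infty$ we have $y(1-F_\mu(y))=\E\big(\frac{yX}{y+X}\big)\to b$ and $F_\mu(y)\to1$, so $h(y)\to b$.
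\end{proof}

\section{Proof of the main result}\label{proofsec}

From now on $U$ is uniformly distributed on $(0,1)$ and $W=U/(1-U)$.

\begin{lemma}\label{identity}
If $X$ has law $\mu\ne\delta_0$ on $[0,\infty)$ and is independent of $U$, then
\[
WX\eqd W\,T_\mu(U).
\]
\end{lemma}

\begin{proof}
For $y>0$ we have
\[
WX\le y\iff U\le\frac{y}{y+X},
\qquad\qquad
W\,T_\mu(U)\le y\iff U\le F_\mu(y).
\]
The first equivalence is a rearrangement. The second follows from \eqref{quantile} if $U>\delta$, and both of its sides are true if $U\le\delta$. Each event thus has probability $F_\mu(y)$, the first by independence. As both variables are non-negative, they have the same law.
\end{proof}

Recall Slutsky's lemma \cite[Lemma 2.8]{vdV}: if $Y_n\to Y$ in distribution and $C_n\to1$ in probability, then $C_nY_n\to Y$ in distribution, whatever the dependence between $C_n$ and $Y_n$.

\begin{proof}[Proof of Theorem~\ref{main}]
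If $\mu=\delta_c$, then $\mu^{\boxtimes n}=\delta_{c^n}$ and $\nu_n=\mu$. Otherwise, choose random variables $X_n$ with laws $\mu^{\boxtimes n}$, independent of $U$. Lemma~\ref{product} gives $T_{\mu^{\boxtimes n}}=T_\mu^n$. Applying Lemma~\ref{identity} to $X_n$ and taking $n$-th roots, we get \eqref{key}:
\[
W^{1/n}X_n^{1/n}\eqd W^{1/n}\,T_\mu(U).
\]
As $0<W<\infty$, the right side tends pointwise to $T_\mu(U)$, so the left side tends to $T_\mu(U)$ in distribution. By Slutsky's lemma with $C_n=W^{-1/n}$, so does $X_n^{1/n}$. Hence $\nu_n$ converges weakly to the law $\nu$ of $T_\mu(U)$.

The function $T_\mu$ vanishes on $(0,\delta]$, and by Lemma~\ref{range} it is an increasing homeomorphism of $(\delta,1)$ onto $(a,b)$. Thus $a<b$, $\nu(\{0\})=\delta$, and $\nu([0,T_\mu(t)])=\Prob(U\le t)=t$ for $\delta<t<1$, which is \eqref{char}. Since $a=0$ when $\delta>0$, the support of $\nu$ is the closure of $(a,b)$. Finally, \eqref{char} prescribes the distribution function on $(a,b)$ and gives mass $1-\delta$ to this interval and mass $\delta$ to $\{0\}$. It therefore determines the probability measure $\nu$.
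\end{proof}

\section{Further consequences of the identity}\label{further}

Assume now that $\mu(\{0\})=0$. The variable $L=\ln W$ has the logistic distribution, $\Prob(L>s)=1/(1+e^s)$. It is symmetric, has moments of all orders, and satisfies $\E|L|=2\ln2$. Lemma~\ref{identity} takes the form
\begin{equation}\label{log}
\ln X+L\eqd\ln T_\mu(U)+L,
\end{equation}
where the summands on the left are independent.

The following formulas are due to Haagerup and M\"oller. They derive them, after proving Theorem~\ref{main}, by integrating against $\psi_\mu'(-u)\D u$, which is the law of $1/(WX)$. The first one is the Mellin transform of Lemma~\ref{identity}, so for $\delta=0$ that lemma is also implicit in this part of their paper.

\begin{proposition}[{\cite[Section 4]{HM}}]
For $0<|\gamma|<1$ we have, in $[0,\infty]$,
\[
\int_0^\infty x^\gamma\D\mu(x)=\frac{\sin\pi\gamma}{\pi\gamma}\int_0^1\Big(\frac{t}{1-t}\,T_\mu(t)\Big)^\gamma\D t.
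\]
For $p=1,2$, the function $\ln x$ lies in $L^p(\mu)$ exactly when it lies in $L^p(\nu)$. In that case its means (for $p=1$) and variances (for $p=2$) satisfy
\[
\E_\mu(\ln x)=\E_\nu(\ln x),\qquad
\V_\mu(\ln x)=\V_\nu(\ln x)+2\int_0^1\ln\Big(\frac{t}{1-t}\Big)\ln T_\mu(t)\D t.
\]
\end{proposition}

\begin{proof}
For the first formula, take moments of order $\gamma$ in Lemma~\ref{identity} and use the beta integral $\E(W^\gamma)=B(1+\gamma,1-\gamma)=\pi\gamma/\sin\pi\gamma$. The statement on integrability follows from \eqref{log} and $\E(L^2)<\infty$. Now take means and variances in \eqref{log} and cancel $\E(L)=0$ and $\V(L)$. The remaining integral is the covariance of $L$ and $\ln T_\mu(U)$.
\end{proof}

The proof of Theorem~\ref{main} also gives a rate which is uniform in $\mu$ and requires no moments.

\begin{proposition}\label{rate}
If $f\colon\mathbb{R}\to\mathbb{R}$ is bounded and $1$-Lipschitz, then for all $n\ge1$
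\[
\Big|\int_0^\infty f(\ln x)\D\nu_n(x)-\int_0^\infty f(\ln x)\D\nu(x)\Big|\le\frac{4\ln2}{n}.
\]
\end{proposition}

\begin{proof}
By \eqref{key}, $\E f(\ln X_n^{1/n}+L/n)=\E f(\ln T_\mu(U)+L/n)$. Deleting $L/n$ changes each side by at most $\E|L|/n$.
\end{proof}

\section{Examples}\label{examples}

For $\alpha,\beta\ge0$, let $\mu_{\alpha,\beta}$ be the measure on $(0,\infty)$ with $S$-transform $(-z)^\beta(1+z)^{-\alpha}$, studied in \cite[Section 5]{HM}. Its limit measure is the law of $U^\alpha(1-U)^{-\beta}$.

For $\alpha=\beta>0$ this variable is $W^\alpha$, and \eqref{key} becomes
\[
\ln X_n^{1/n}+L/n\eqd(\alpha+1/n)L.
\]
The characteristic function of $L$ is $k(s)=\pi s/\sinh\pi s$. Evaluating the characteristic functions of both sides at $1$ gives
\[
\int_0^\infty\cos(\ln x)\D\nu_n(x)-\int_0^\infty\cos(\ln x)\D\nu(x)
=\frac{k(\alpha+1/n)}{k(1/n)}-k(\alpha)=\frac{k'(\alpha)}{n}+O(n^{-2}).
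\]
Since $k'(\alpha)<0$, the order $1/n$ in Proposition~\ref{rate} cannot be improved.

\end{document}
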